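\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{problem}{Problem}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ul}{{\rm ul}}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Transonic conical shocks for the full Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider supersonic flow past an infinite cone when the flow behind the attached shock is subsonic. For the full Euler system, we prove that such a shock is stable under small axisymmetric perturbations of the cone and of the incoming flow if and only if an explicit function has no zero on the imaginary axis. The perturbations may carry vorticity and swirl, and need not decay. Away from sonic and critical shock angles, we verify the condition for slender cones at every supersonic Mach number, and for both weak and strong shocks in a hypersonic range. One step of the proof uses a Helmholtz decomposition of the linearized flow.
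\end{abstract}
\maketitle

\section{Introduction}

A polytropic gas with adiabatic exponent $\gamma>1$, in steady inviscid motion in $\R^3$, obeys the Euler system
\begin{equation}\label{euler}
\dv(\rho{\bf u})=0,\qquad \dv(\rho{\bf u}\otimes{\bf u})+\nabla p={\bf 0},\qquad \dv(\rho{\bf u}B)=0.
\end{equation}
The unknown ${\bf U}=(\rho,{\bf u},p)$ consists of the density, velocity and pressure. The enthalpy, entropy, sound speed, Bernoulli function and Mach number are
\[
h=\frac{\gamma p}{(\gamma-1)\rho},\quad s=\frac1\gamma\log\frac p{\rho^\gamma},\quad c=\sqrt{(\gamma-1)h},\quad B=\frac{|{\bf u}|^2}2+h,\quad M=\frac{|{\bf u}|}c .
\]
With this normalization, $dh=dp/\rho+h\,ds$.

\begin{definition}\label{def}
Let a $C^1$ surface $\Gamma$ divide an open set into $\Omega^-$ and $\Omega^+$, and let its unit normal ${\bf n}$ point into $\Omega^+$. A bounded field ${\bf U}$, with $\rho$ and $p$ bounded away from zero, is a \emph{transonic shock solution} if:
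\begin{itemize}
\item[(a)] ${\bf U}$ is $C^1$ on each side up to $\Gamma$, and solves \eqref{euler} in $\Omega^\pm$;
\item[(b)] $\rho{\bf u}\cdot{\bf n}$, $\rho({\bf u}\cdot{\bf n})^2+p$, ${\bf u}\times{\bf n}$ and $B$ are continuous across $\Gamma$;
\item[(c)] $M>1$ in $\Omega^-$, $M<1$ in $\Omega^+$, and ${\bf u}^-\cdot{\bf n}>{\bf u}^+\cdot{\bf n}>0$ on $\Gamma$.
\end{itemize}
\end{definition}

A uniform supersonic stream meeting a sufficiently sharp circular cone admits two self-similar flows with an attached shock, a weak one and a strong one \cite{TM,CF}. Behind the strong shock, and behind the weak shock near detachment, the flow is subsonic. Whether these transonic flows survive a perturbation of the cone is an old question, connected with the expectation that only the weak shock is stable; see \cite{Chen,XY10}. Our goal is to study this question for the system \eqref{euler}.

When the downstream flow is supersonic, global stability theorems are found in \cite{LL,CXY,LWW,CKZ}. In particular, Lien and Liu \cite{LL} identified a thin layer on the cone in which vorticity and entropy variation concentrate. For transonic shocks on two-dimensional wedges, stability is known for the full Euler system \cite{Fang,CCF}; there the background flow is piecewise constant. The closest results for transonic shocks on cones are those of Chen and Fang \cite{ChF} and of Xu and Yin \cite{XY08,XY09}. They concern potential flow with a sufficiently fast incoming stream. For the Euler system, Xu and Yin \cite{XY10} obtained a negative result: because of the vorticity, the transonic conical shock is unstable in a class of solutions with prescribed regularity and asymptotic behavior. We know of no positive result for this problem.

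Two difficulties are absent in potential flow. Every streamline approaches the cone, so the entropy produced along the whole shock is compressed into a layer. Only the pressure and the flow direction remain regular across it. Moreover, the background is not constant, so the entropy acts on the pressure already at the linear level. The linearized problem is therefore nonlocal.

We borrow one tool from Park \cite{Park}, who treated axisymmetric transonic shocks in divergent nozzles by the Helmholtz decomposition. Its solenoidal part is driven by quantities transported from the shock, its gradient part solves a potential flow problem, and the coupled problem is inverted by the Fredholm alternative and an expansion in modes. Here the decomposition handles the principal part of the linearized problem, and is applied to what remains of the velocity perturbation after the convected entropy wave is removed, a step in the spirit of Goldstein \cite{Gold}. We also use the mass flux as a coordinate, as in \cite{CCF,WXX}, and the Fourier transform in $\log|{\bf x}|$, as in \cite{ChF}. The new ingredients are a function space that tolerates the entropy layer, a sharp stability condition, and an identity in which the nonlocal term is controlled by a positive term coming from the shock.

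The stability condition is necessary and sufficient for every transonic conical shock. We verify it in two ranges of parameters, which contain both weak and strong shocks. We do not know whether it holds at every noncritical shock angle. Perturbations without axial symmetry and stability in time are not considered.

Section \ref{S2} states the problem and Theorems \ref{T1} and \ref{T2}. Section \ref{S3} reformulates the problem and reduces it to a linear statement, Proposition \ref{P}. That proposition is proved in Section \ref{S4}, and the theorems in Section \ref{S5}.

\section{Problem and Theorem}\label{S2}

\subsection{Background solution}
Let $(r,\theta,\phi)$ be spherical coordinates, with $\theta$ measured from the $x_3$-axis, and put $t=\log r$. We write ${\bf u}=w{\bf e}_r+v{\bf e}_\theta+u_\phi{\bf e}_\phi$ and $k=v/w$. All flows are axisymmetric, that is, their components depend only on $(t,\theta)$.

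The uniform stream is ${\bf U}_\infty=(1,{\bf e}_3,1/(\gamma M_\infty^2))$ with $M_\infty>1$. Fix a shock angle $\theta_s\in(\arcsin M_\infty^{-1},\pi/2)$. The state just behind the shock $\{\theta=\theta_s\}$ is
\begin{equation}\label{state}
\rho=\frac1e,\quad w=\cos\theta_s,\quad v=-e\sin\theta_s,\quad p=p_\infty+(1-e)\sin^2\theta_s,
\end{equation}
where
\[
e=\frac{\gamma-1}{\gamma+1}+\frac2{(\gamma+1)M_\infty^2\sin^2\theta_s}<1 .
\]
Let $M_s$ be the Mach number of this state. \emph{Throughout, we assume $M_s<1$.}

The Taylor--Maccoll flow ${\bf U}_0(\theta)$ continues \eqref{state} to $\theta<\theta_s$, with $u_\phi=0$ and with $s$ and $B$ constant. We omit the subscript $0$ in formulas that involve only this flow. Put $m=v^2/c^2$ and $u_\perp=w\sin\theta+v\cos\theta$. The equations are $w'=v$ and $(\rho v\sin\theta)'=-2\rho w\sin\theta$, and they give
\begin{equation}\label{TM}
v'+w=-\frac{u_\perp}{(1-m)\sin\theta},\qquad u_\perp'=-\frac{u_\perp\cot\theta}{1-m},\qquad h'=\frac{v\,u_\perp}{(1-m)\sin\theta}.
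\end{equation}
At the shock, $u_\perp=(1-e)\sin\theta_s\cos\theta_s>0$. As $\theta$ decreases, and as long as $v<0$, the functions $w$, $h$ and $u_\perp\sin\theta$ increase, while $|v|$ and $M$ decrease. Since $u_\perp$ is bounded by Bernoulli's law, $v$ vanishes at some $\theta_c>0$, where $v'=-2w$. This is the cone angle; it depends analytically on $\theta_s$. The flow ${\bf U}_0$ is subsonic on $[\theta_c,\theta_s]$ and extends smoothly to a slightly larger interval.

Its stream function is $r^2\Psi(\theta)$, where $\Psi=-\frac12\rho v\sin\theta$. Define
\begin{gather*}
L=\frac12\log\frac{\Psi(\theta)}{\Psi(\theta_s)},\qquad \alpha=\frac h{w^2+v^2},\qquad
{\bf q}=\alpha'\begin{pmatrix}w\\ \rho v\sin\theta\end{pmatrix},\qquad
{\bf A}=\begin{pmatrix}a_0&a_1\\-a_2&a_0\end{pmatrix},\\
a_0=\frac{vw}{c^2(1-m)}\le0,\qquad a_1=\frac1{\rho(1-m)\sin\theta}>0,\qquad a_2=\frac{\rho(1-M^2)\sin\theta}{1-m}>0 .
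\end{gather*}
Note that $L'=-w/v$. With $h$ and $\alpha$ evaluated at $\theta_s$, set
\begin{align*}
S&=(1-e)^2h^{-1}\sin\theta_s\cos\theta_s,& j_0&=(e^{-1}-1)\sin\theta_s\cos\theta_s,\\
j_1&=j_0-(1+\alpha)S\sin^2\theta_s,& j_2&=(1-e)\sin\theta_s-\alpha S\cos\theta_s .
\end{align*}
Since $\alpha\cos^2\theta_s\le h$, we have $e(1-e)\sin\theta_s\le j_2\le1-e$. For $\lambda\in i\R$, let $X=(X_1,X_2)$ solve
\begin{equation}\label{ode}
\left\{\begin{aligned}
&X'=\diag(\lambda+1,\lambda+2){\bf A}X+(1+\lambda)S\exp(\lambda L)\,{\bf q}\quad\text{in }(\theta_c,\theta_s),\\
&X(\theta_s)=\big(-(1+\lambda)j_2,\ j_0+(1+\lambda)j_1\big),
\end{aligned}\right.
\end{equation}
and put $\Delta(\lambda)=X_2(\theta_c)$. Every power of $L$ is integrable, so $\xi\mapsto\Delta(i\xi)$ is smooth. Our condition is
\begin{equation}\tag{N}\label{N}
\Delta(i\xi)\ne0\quad\text{for all }\xi\in\R .
\end{equation}
We shall see that $\Delta(0)$ is a positive multiple of $d\theta_c/d\theta_s$. The shock is called \emph{weak}, \emph{critical} or \emph{strong} according as this derivative is positive, zero or negative. The detachment angle is critical.

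\subsection{Main results}
Norms are taken in the variables $(t,\theta)$, so they are invariant under dilations. The subscript ``ul'' denotes the supremum, over $j\in\mathbb Z$, of the norms on $\{j<t<j+2\}$. Recall that $W^{1,4}_\ul\subset C^{0,1/2}$ on a strip.

Fix a small $\delta_0>0$. The data are a body $\{\theta<\theta_c+b(t)\}$ and a supersonic solution ${\bf U}^-$ of \eqref{euler} in $\{\theta>\theta_s-\delta_0\}$. Their size is
\[
\sigma=\|b\|_{C^4(\R)}+\|{\bf U}^--{\bf U}_\infty\|_{C^4(\R\times[\theta_s-\delta_0,\theta_s+\delta_0])} .
\]
The incoming flow may have swirl, and variable $s$ and $B$.

\begin{problem}\label{Prob}
Find $f:\R\to(\theta_s-\delta_0,\theta_s+\delta_0)$ and a flow ${\bf U}$ in
\[
\Omega_f=\{\theta_c+b(t)<\theta<f(t)\}
\]
such that ${\bf U}^-$ and ${\bf U}$ form a transonic shock solution with shock $\{\theta=f(t)\}$. The functions $p$ and $k$ must be continuous up to the body, and the slip condition $k=b'(t)$ must hold there.
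\end{problem}

We measure a solution by
\[
\mathcal N(f,{\bf U})=\|f-\theta_s\|_{C^{1,1/2}(\R)}+\|{\bf U}-{\bf U}_0\|_{L^\infty(\Omega_f)}+\|(p,k)-(p_0,k_0)\|_{W^{1,4}_\ul(\Omega_f)} .
\]

\begin{theorem}\label{T1}
{\rm(a)} Suppose that \eqref{N} holds. There are positive constants $\sigma_1,\delta_1,C$, depending only on the background and $\delta_0$, such that for $\sigma\le\sigma_1$ Problem \ref{Prob} has a solution with
\begin{equation}\label{est}
\mathcal N(f,{\bf U})\le C\sigma .
\end{equation}
It is the only solution with $\mathcal N(f,{\bf U})\le\delta_1$.

{\rm(b)} Suppose in addition that $b$ and ${\bf U}^--{\bf U}_\infty$ tend to zero, uniformly in $\theta$, as $t\to+\infty$. Then so do $f-\theta_s$, $f'$, $p-p_0$ and $k-k_0$, and ${\bf U}\to{\bf U}_0$ along each ray with $\theta_c<\theta<\theta_s$. The same holds for $t\to-\infty$.

{\rm(c)} If \eqref{N} fails, there are no constants $\sigma_1,C$ for which a solution satisfying \eqref{est} exists whenever $\sigma\le\sigma_1$, even with ${\bf U}^-={\bf U}_\infty$.
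\end{theorem}

\begin{theorem}\label{T2}
Let $\kappa\in(0,1)$. A noncritical shock satisfies \eqref{N} in each of the following cases.

{\rm(i)} {\rm(Slender cones)} $\gamma>1$ and $M_\infty>1$ are arbitrary, $1-M_s^2\ge\kappa(1-e)$, and $\theta_c\le\theta_*$, where $\theta_*>0$ depends only on $\gamma$ and $\kappa$.

{\rm(ii)} {\rm(Hypersonic flow)} $\chi:=e\tan^2\theta_s\in[1+\kappa,3]$ and $e\le e_*$, where $e_*>0$ depends only on $\kappa$. In this range, $M_s^2=1/\chi+o(1)$ and $d\theta_c/d\theta_s=1-\chi/2+o(1)$, uniformly as $e\to0$.
\end{theorem}

\begin{remark}\rm
The proof shows that (i) contains, for every $M_\infty>1$, all shock angles close to $\pi/2$. If $M_\infty$ is close to $1$, it contains all shock angles with $1-M_s^2\ge\kappa(1-e)$. Critical angles are isolated, by analyticity. In (ii), $\gamma$ is near $1$ and $M_\infty$ is large, and both weak and strong shocks occur. Thus stability under steady perturbations does not single out the weak shock.
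\end{remark}

\begin{remark}\rm
The entropy is constant on each streamline, and each streamline approaches the cone as $r\to\infty$. Hence the convergence ${\bf U}\to{\bf U}_0$ as $t\to+\infty$ in Theorem \ref{T1}(b) cannot be uniform unless the entropy is constant. Our solution class is designed to contain this entropy layer. We make no assertion about the class used in \cite{XY10}.
\end{remark}

\section{Reformulation of Theorem \ref{T1}}\label{S3}

\subsection{The problem on a fixed strip}
The stream function $\psi$ of a flow is defined by
\[
\partial_\theta\psi=r^2\rho w\sin\theta,\qquad \partial_t\psi=-r^2\rho v\sin\theta,\qquad \psi\to0\ \text{ as }r\to0 .
\]
For the incoming flow, $r^{-2}\psi^-=\frac12\sin^2\theta+O(\sigma)$ in $C^4$. Near the shock, $B^-$ and $\Lambda^-=r\sin\theta\,u_\phi^-$ are functions of $\psi^-$, and
\[
|B^-(\psi)-B_0|+\psi^{-1/2}|\Lambda^-(\psi)|\le C\sigma .
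\]

On the strip $\Sigma=\R\times(\theta_c,\theta_s)$ we use coordinates $(\tau,y)$ given by
\[
\psi=\exp(2\tau)\Psi(y),\qquad t=\tau+g(\tau),
\]
where $g$ is an unknown function. The shock will be $\{y=\theta_s\}$. The streamline through $(\tau,y)$ then leaves it at the parameter value $\tau+L(y)$, which does not depend on the solution. Derivatives at fixed $\psi$ and at fixed $t$ become
\[
D=\partial_t|_\psi=\frac{D_0}{1+g'},\qquad D_0=\partial_\tau+k_0(y)\partial_y,\qquad r^2\partial_\psi|_t=\frac{\exp(2g)}{\Psi'(y)}\partial_y .
\]

Let $\Theta(\tau,g)$ be the root near $\theta_s$ of $\psi^-(\tau+g,\Theta)=\exp(2\tau)\Psi(\theta_s)$. The shock is the curve $\tau\mapsto(\tau+g,\Theta(\tau,g))$ in the $(t,\theta)$-plane. The Rankine--Hugoniot conditions determine the values of $p$, $k$ and $s$ behind it as functions $\mathcal P,\mathcal K,\mathcal S$ of $(\tau,g,g')$. These functions differ by $O(\sigma)$ in $C^3$ from the ones for ${\bf U}^-={\bf U}_\infty$, which do not depend on $\tau$. At the background, $\partial_g\Theta=-\tan\theta_s$. The pressure behind a shock increases with its inclination, so $\partial_{g'}\mathcal P\ne0$.

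The unknown is $\cU=(p,k,\theta,g)$, and its background value is $\cU_0=(p_0,k_0,y,0)$. Given $\cU$ near $\cU_0$, define
\begin{equation}\label{alg}
\begin{gathered}
s=\mathcal S(\cdot,g,g')\big(\tau+L(y)\big),\qquad \rho=p^{1/\gamma}\exp(-s),\qquad u_\phi=\frac{\Lambda^-(\psi)}{r\sin\theta},\\
w=\Big(\frac{2B^-(\psi)-2h-u_\phi^2}{1+k^2}\Big)^{1/2},\qquad v=kw .
\end{gathered}
\end{equation}
We impose the following equations in $\Sigma$:
\begin{align}
&(D-2)\frac1{\rho w}=\frac{\exp(2g)}{\Psi'}\,\partial_y(k\sin\theta),\label{L1}\\
&(D+1)v+\frac{\exp(2g)\sin\theta}{\Psi'}\,\partial_yp=\frac{u_\phi^2\cot\theta}w,\label{L2}\\
&\cos\theta=\cos\Theta(\tau,g)+\exp(-2g)\int_y^{\theta_s}\frac{\Psi'}{\rho w}\,dy' .\label{L3}
\end{align}
The boundary conditions are
\begin{align}
&p=\mathcal P(\tau,g,g'),\quad k=\mathcal K(\tau,g,g')&&\text{on }y=\theta_s,\label{L4}\\
&k+\theta=\theta_c+(b+b')(\tau+g)&&\text{on }y=\theta_c.\label{L5}
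\end{align}
Write this system as $\mathcal F(\cU)=0$. Let $\mathcal T=W^{3/4,4}_\ul(\R)$ be the trace space of $W^{1,4}_\ul(\Sigma)$, and set
\[
\mathcal X=(W^{1,4}_\ul)^3\times\{g:\ g,g'\in\mathcal T\},\qquad \mathcal Z=(L^4_\ul)^2\times W^{1,4}_\ul\times\mathcal T^3 .
\]

\begin{lemma}\label{smooth}
For small $\sigma$, the map $\mathcal F$ is $C^1$ from a fixed ball about $\cU_0$ in $\mathcal X$ to $\mathcal Z$. If $\mathcal L$ denotes its derivative at $\cU_0$ for $\sigma=0$, then
\begin{equation}\label{Fest}
\|\mathcal F(\cU_0)\|\le C\sigma,\qquad \|\mathcal F'(\cU)-\mathcal L\|\le C(\sigma+\|\cU-\cU_0\|).
\end{equation}
\end{lemma}

\begin{proof}
Consider the Banach algebra
\[
\mathcal Y=\{u\in L^\infty(\Sigma):\ D_0u\in L^4_\ul\}.
\]
It contains $W^{1,4}_\ul$. Since $D_0(\tau+L)=0$, the linear map $\zeta\mapsto\zeta(\tau+L(y))$ is bounded from $C_b(\R)$ to $\mathcal Y$. Also, $B^-(\psi)-B_0$ and $\exp(-\tau)\Lambda^-(\psi)$ are $O(\sigma)$ in $\mathcal Y$. Composition with a smooth function is a smooth operation on $\mathcal Y$ and on $W^{1,4}_\ul$. Composition with a $C^3$ function is $C^{1,1}$ on $\mathcal T\subset C^{0,1/2}$. Hence the quantities \eqref{alg} depend on $\cU$ in a $C^{1,1}$ way, with values in $\mathcal Y$.

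In \eqref{L1} and \eqref{L2}, these quantities are differentiated only by $D$. For \eqref{L3}, let $Iu=\int_y^{\theta_s}u\,dy'$. An integration by parts gives
\begin{equation}\label{I}
\partial_\tau Iu=I(D_0u+k_0'u)+k_0u-(k_0u)|_{y=\theta_s}.
\end{equation}
The trace is defined because $D_0$ is transversal to $\{y=\theta_s\}$. So $I:\mathcal Y\to W^{1,4}_\ul$ is bounded. The lemma follows, since $\mathcal F(\cU_0)=0$ for $\sigma=0$.
\end{proof}

\begin{lemma}\label{equiv}
Let $\sigma$ be small. Zeros of $\mathcal F$ close to $\cU_0$ correspond one-to-one to solutions of Problem \ref{Prob} with small $\mathcal N$. Under this correspondence, $\mathcal N+\sigma$ is comparable to $\|\cU-\cU_0\|+\sigma$.
\end{lemma}

\begin{proof}
Let $\mathcal F(\cU)=0$. In the coordinates $(t,\psi)$, equations \eqref{L3} and \eqref{L1} read
\[
\partial_\psi(-\cos\theta)=\frac1{r^2\rho w},\qquad D\frac1{r^2\rho w}=\partial_\psi(k\sin\theta).
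\]
Thus $E=(D\theta-k)\sin\theta$ satisfies $\partial_\psi E=0$. Along the shock, where $\theta=f(t)$ and $\psi=\psi^-$, the chain rule gives
\[
r^2\rho\sin\theta\,(wf'-v)-r^2\rho wE=\frac{d\psi}{dt}=r^2\rho^-\sin\theta\,(w^-f'-v^-).
\]
By \eqref{L4} and \eqref{alg}, the Rankine--Hugoniot conditions hold on this curve. In particular the mass flux is continuous, so $E\equiv0$.

We conclude that $D\theta=k$, and that $\theta-y$ is small in the Lipschitz norm. Hence $(\tau,y)\mapsto(t,\theta)$ is bi-Lipschitz, and $\psi$ is the stream function of $\rho{\bf u}$. On $\{y=\theta_c\}$, condition \eqref{L5} becomes
\[
(\partial_t+1)(\theta-\theta_c-b)=0 .
\]
The only bounded solution is zero. So $\theta=\theta_c+b$ and $k=b'$ there.

Equation \eqref{L2} is the $\theta$-component of the momentum equation. By \eqref{alg}, the functions $s$, $B$ and $r\sin\theta\,u_\phi$ are constant on streamlines. Since $w>0$, the remaining equations of \eqref{euler} follow. Condition (c) of Definition \ref{def} is an open condition.

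It remains to check regularity. In $\{y>\theta_c\}$, the functions $s$ and $\nabla\theta$ are locally $C^{0,1/2}$. Thus \eqref{L1}--\eqref{L2} is a first order system for $(p,k)$ with locally $C^{0,1/2}$ coefficients, and it is elliptic because the flow is subsonic. Eliminating $g'$ from \eqref{L4} gives a relation $k=\mathcal K_1(\tau,g,p)$. Schauder theory for the pair $(p,k-\mathcal K_1(\tau,g,p))$ shows that $p$ and $k$ are $C^{1,1/2}$ locally, up to the shock. Then $g'$ and $s$ are $C^1$, and hence so is ${\bf U}$.

Conversely, consider a solution with small $\mathcal N$. Its stream function vanishes on the body, increases with $\theta$, and equals $\psi^-$ on the shock. On the shock it increases from $0$ to $\infty$. So every streamline with $\psi>0$ starts on the shock, and $g$ is determined by
\[
\psi^-(\tau+g,f(\tau+g))=\exp(2\tau)\Psi(\theta_s).
\]
Equations \eqref{alg}--\eqref{L5} follow. The first relation in \eqref{L4} expresses $g'$ through the trace of $p$, which bounds $g'$ in $\mathcal T$. In both directions the change of variables is close to the identity in the Lipschitz norm. This gives the comparison of norms.
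\end{proof}

\subsection{Decomposition of the linearized flow}
In this subsection, unmarked quantities belong to the background. Consider an Eulerian perturbation $(\tilde\rho,\tilde{\bf u},\tilde p)$ with $\tilde B=0$ and $\tilde u_\phi=0$. Its entropy satisfies ${\bf u}\cdot\nabla\tilde s=0$. Write
\begin{equation}\label{split}
\tilde{\bf u}={\bf z}-\alpha\tilde s\,{\bf u},\qquad {\bf z}=z_1{\bf e}_r+z_2{\bf e}_\theta .
\end{equation}
The second term is the convected entropy wave. Bernoulli's law gives
\begin{equation}\label{zpk}
\tilde p=-\rho(wz_1+vz_2),\qquad w^2\tilde k=wz_2-vz_1 .
\end{equation}
So ${\bf z}$ is as regular as $(\tilde p,\tilde k)$, even inside the entropy layer. Moreover,
\begin{equation}\label{flux}
\widetilde{\rho{\bf u}}=\rho\,\mathbb M{\bf z}-(1+\alpha)\tilde s\rho{\bf u},\qquad \mathbb M={\rm Id}-c^{-2}{\bf u}\otimes{\bf u}>0 .
\end{equation}
The linearized momentum equation is ${\bf u}\times\curl\tilde{\bf u}=-h\nabla\tilde s$. It is equivalent to $\curl\tilde{\bf u}=-\alpha\nabla\tilde s\times{\bf u}$. Therefore the linearized Euler system becomes
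\begin{equation}\label{divcurl}
\dv(\rho\,\mathbb M{\bf z})=\tilde s\rho{\bf u}\cdot\nabla\alpha,\qquad \curl{\bf z}=\tilde s\,\nabla\alpha\times{\bf u}.
\end{equation}
No derivative of $\tilde s$ appears. In the Helmholtz decomposition of ${\bf z}$, the solenoidal part is thus a lower order functional of the entropy on the shock. The gradient part solves a linearized potential flow equation.

We denote the Fourier transform in $t$ by a hat.

\begin{lemma}\label{symbol}
Let $\dot\cU=(\dot p,\dot k,\dot\theta,\dot g)\in\mathcal X$ and $\dot b\in C^4(\R)$ satisfy $\mathcal L\dot\cU=(0,\dots,0,\dot b+\dot b')$, the last entry corresponding to \eqref{L5}. Then $F=-\dot g\tan\theta_s$ satisfies
\begin{equation}\label{four}
\Delta(i\xi)\,\widehat F=(\rho w\sin\theta)(\theta_c)\,(2+i\xi)\,\widehat{\dot b}
\end{equation}
in the sense of distributions. If $F=0$, then $\dot\cU=0$.
\end{lemma}

\begin{proof}
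The operator $\mathcal L$ commutes with translations in $\tau$. After a convolution, we may assume that $\dot\cU$ has compact frequency support. It is then smooth in $\tau$, and the equations make it smooth for $y>\theta_c$.

Apply the computation in the proof of Lemma \ref{equiv} to $\cU_0+\epsilon\dot\cU$, which solves the system up to $O(\epsilon^2)$. It shows that $\dot\theta=\dot b$ and $\dot k=\dot b'$ on $\{y=\theta_c\}$. It also shows that
\[
\tilde p=\dot p-p'\dot\theta,\qquad \tilde k=\dot k-k'\dot\theta,\qquad \tilde s=\dot s
\]
solve the linearized Euler system and the linearized jump conditions, with shock displacement $\dot\theta|_{y=\theta_s}=F$.

Put $X_1=z_1$ and $X_2=\rho\sin\theta\,(\mathbb M{\bf z})\cdot{\bf e}_\theta$. Then
\[
z_2=a_0X_1+a_1X_2,\qquad \rho\sin\theta\,(\mathbb M{\bf z})\cdot{\bf e}_r=a_2X_1-a_0X_2 .
\]
So \eqref{divcurl} reads
\begin{equation}\label{Xsys}
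\partial_\theta X=\diag(\partial_t+1,\partial_t+2){\bf A}X+\tilde s\,{\bf q}.
\end{equation}

We next compute the data on the shock. Its inclination to the axis changes by $(1+\partial_t)F$. In terms of the incoming normal velocity $u_n=\sin\theta_s$, the state behind it has
\[
h=h_\infty+\tfrac12(1-e^2)u_n^2,\qquad p=p_\infty+(1-e)u_n^2 .
\]
Hence $h\,ds=dh-e\,dp=(1-e)^2u_n\,du_n$. Transport along streamlines gives
\[
\tilde s(t,\theta)=S\,(F+F')(t+L(\theta)).
\]
The quantities $w+vf'$ and $\rho(v-wf')\sin\theta$ are continuous across the shock. On both sides the background satisfies $w'=v$ and $(\rho v\sin\theta)'=-2\rho w\sin\theta$. Linearization at $\theta_s$ therefore gives
\[
\tilde w=-(1-e)\sin\theta_s\,(F+F'),\qquad \widetilde{\rho v}\,\sin\theta_s=j_0(2F+F').
\]
By \eqref{split} and \eqref{flux}, this means
\begin{equation}\label{Xsh}
X_1=-j_2(F+F'),\qquad X_2=j_0F+j_1(F+F')\qquad\text{at }\theta=\theta_s .
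\end{equation}

At $\theta_c$ we have $k'=-2$, so $X_2=\rho w\sin\theta\,\tilde k=\rho w\sin\theta\,(2\dot b+\dot b')$. The Fourier transform turns \eqref{Xsys} and \eqref{Xsh} into the problem \eqref{ode} with $\lambda=i\xi$, multiplied by $\widehat F$. This proves \eqref{four}.

If $F=0$, then $X=0$ and $\tilde s=0$, so the Eulerian perturbation vanishes. The linearization of \eqref{L3} then says that $\Psi'\dot\theta$ is independent of $y$. Since $\dot\theta=0$ on $\{y=\theta_s\}$, we get $\dot\theta=0$, and $\dot\cU=0$.
\end{proof}

The derivative of the Taylor--Maccoll family with respect to $\theta_s$ is such a solution, with $F=1$ and $\dot b=d\theta_c/d\theta_s$. Hence
\begin{equation}\label{D0}
\Delta(0)=2(\rho w\sin\theta)(\theta_c)\,\frac{d\theta_c}{d\theta_s}.
\end{equation}

\subsection{Outline of the proof of Theorem \ref{T1}}
The main step is the following statement.

\begin{proposition}\label{P}
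If \eqref{N} holds, then $\mathcal L:\mathcal X\to\mathcal Z$ is an isomorphism.
\end{proposition}

We prove it in the next section. The Helmholtz decomposition gives an a priori estimate and the Fredholm property, and Lemma \ref{symbol} excludes a kernel. Theorem \ref{T1} will then follow from the contraction principle. Theorem \ref{T2} is a statement about \eqref{ode} alone.

\section{Proof of Proposition \ref{P}}\label{S4}

Consider the equation $\mathcal L\dot\cU=G\in\mathcal Z$. Put $V=(\dot p,\dot k,\dot g)$, let $\|V\|$ be its norm from $\mathcal X$, and set
\[
|V|_0=\|\dot p\|_{L^\infty}+\|\dot k\|_{L^\infty}+\|\dot g\|_{C^1}.
\]
We call a term \emph{of lower order} if, for each $\eta>0$, its norm in the relevant component of $\mathcal Z$ is at most $\eta\|V\|+C_\eta|V|_0$. Note that $\|\dot s\|_{L^\infty}\le C|V|_0$ and $D_0\dot s=0$.

\medskip
{\bf Step 1.} (Elimination of $\dot\theta$) The linearization of \eqref{L3} expresses $\dot\theta$ as $\mathcal IV$ plus a term bounded in $W^{1,4}_\ul$ by $C\|G\|$. Here
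\[
\|\mathcal IV\|_{W^{1,4}_\ul}\le C\|V\|,\qquad \|\mathcal IV\|_{L^\infty}+\|\partial_y\mathcal IV\|_{L^\infty}\le C|V|_0 .
\]
Since $k_0(\theta_c)=0$, formula \eqref{I} bounds the trace of $\mathcal IV$ on $\{y=\theta_c\}$ in $W^{1,4}_\ul(\R)$ by $C\|V\|$. By interpolation, this trace is of lower order in $\mathcal T$. The background has no swirl, so the linearizations of \eqref{L1} and \eqref{L2} contain only $\dot\theta$ and $\partial_y\dot\theta$. Thus $\mathcal IV$ contributes only lower order terms.

\medskip
{\bf Step 2.} (Helmholtz decomposition) Define ${\bf z}$ from $(\dot p,\dot k)$ by \eqref{zpk}, and write $(\partial_1,\partial_2)=(\partial_\tau,\partial_y)$. The principal parts are those of \eqref{divcurl} and \eqref{Xsh}. So the problem is equivalent to
\begin{equation}\label{princ}
\left\{\begin{aligned}
&\textstyle\sum_{i,j}\mathbb M_{ij}\partial_iz_j=G_1,\qquad \partial_1z_2-\partial_2z_1=G_2&&\text{in }\Sigma,\\
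&z_2=G_3&&\text{on }y=\theta_c,\\
&z_2+(a_1j_1/j_2-a_0)z_1=G_4&&\text{on }y=\theta_s,\\
&j_2\tan\theta_s\,(\dot g'+\dot g)-z_1=G_5&&\text{on }y=\theta_s.
\end{aligned}\right.
\end{equation}
Each $G_i$ is the sum of a lower order term and a term bounded by $C\|G\|$.

Let $\zeta$ solve $(\partial_1^2+\partial_2^2)\zeta=G_2$ with $\zeta=0$ on $\partial\Sigma$. The Green function of the strip decays exponentially, so $\|\zeta\|_{W^{2,4}_\ul}\le C\|G_2\|_{L^4_\ul}$. Then
\[
{\bf z}=\nabla\varphi+(-\partial_2\zeta,\partial_1\zeta),
\]
and $\varphi$ solves an oblique derivative problem for the uniformly elliptic operator $\sum\mathbb M_{ij}\partial_i\partial_j$.

We use the following standard facts \cite{ADN,Gris}. For smooth coefficients and a smooth boundary, the oblique derivative problem has local $W^{2,4}$ estimates with data in $L^4\times W^{3/4,4}$. On a compact surface with boundary, it is Fredholm of index zero in these spaces.

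Apply the local estimates to $\varphi$ minus its local mean. The operator $\partial_\tau+1$ is invertible on bounded functions, so the last line of \eqref{princ} bounds $\dot g$ and $\dot g'$ in $\mathcal T$. Absorbing the terms $\eta\|V\|$, we obtain
\begin{equation}\label{ap}
\|\dot\cU\|_{\mathcal X}\le C\big(\|\mathcal L\dot\cU\|_{\mathcal Z}+|V|_0\big).
\end{equation}

Now restrict to functions of a fixed period in $\tau$. The gradient part of ${\bf z}$ is then the gradient of a periodic function, defined modulo constants, plus a constant multiple of $\nabla\tau$. These two one-dimensional spaces cancel in the index. So the left side of \eqref{princ} has index zero. The lower order terms are compact in the periodic setting. Hence $\mathcal L$ is Fredholm of index zero on periodic functions.

\medskip
{\bf Step 3.} (Invertibility) By \eqref{N} and Lemma \ref{symbol}, $\mathcal L$ is injective on $\mathcal X$. We claim that
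\begin{equation}\label{ap2}
\|\dot\cU\|_{\mathcal X}\le C\|\mathcal L\dot\cU\|_{\mathcal Z}.
\end{equation}
Otherwise, there are $\dot\cU_n$ of norm $1$ with $\mathcal L\dot\cU_n\to0$. By \eqref{ap}, $|V_n|_0$ is bounded below. After translations in $\tau$, the same is true of the restriction of $V_n$ to $\{|\tau|<1\}$.

Along a subsequence, $(\dot p_n,\dot k_n,\dot\theta_n)$ converges weakly in $W^{1,4}_{\rm loc}$ and locally uniformly, and $\dot g_n$ converges in $C^1_{\rm loc}$. The functions $\dot s_n$ converge boundedly and pointwise in $\Sigma$. The limit is a nonzero element of the kernel of $\mathcal L$, a contradiction. This proves \eqref{ap2}.

By Step 2 and injectivity, $\mathcal L$ is onto for every period. Given $G\in\mathcal Z$, cut it off and extend it periodically. This gives periodic data $G^{(n)}$ that equal $G$ for $|\tau|<n$ and satisfy $\|G^{(n)}\|\le C\|G\|$. The corresponding solutions are bounded by \eqref{ap2}. A limit of a subsequence, taken as above, solves $\mathcal L\dot\cU=G$. \qed

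\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{S5}

\subsection{Proof of Theorem \ref{T1}}
(a) By Proposition \ref{P} and \eqref{Fest}, for small $\sigma$ the map $\cU\mapsto\cU-\mathcal L^{-1}\mathcal F(\cU)$ is a contraction of a fixed ball about $\cU_0$. Its unique fixed point satisfies $\|\cU-\cU_0\|\le C\sigma$. Lemma \ref{equiv} gives existence, the estimate \eqref{est}, and uniqueness.

(b) Let $\tau_n\to+\infty$, or $\tau_n\to-\infty$. By interpolation, the translates of the data by $\tau_n$ converge in $C^3_{\rm loc}$ to the unperturbed data. A subsequence of $\cU(\cdot+\tau_n)$ converges in the sense of Step 3 above, and the quantities \eqref{alg} converge boundedly and pointwise. The limit is a zero of the unperturbed map $\mathcal F$ in the ball of part (a). Hence it equals $\cU_0$. Since the sequence $\tau_n$ was arbitrary, (b) follows.

(c) Suppose that $\Delta(i\xi_0)=0$. Take ${\bf U}^-={\bf U}_\infty$ and $b=\epsilon\dot b$, where $\dot b=\cos\xi_0t$. Suppose that solutions satisfying \eqref{est} exist for all small $\epsilon$. By Lemmas \ref{smooth} and \ref{equiv}, the quotients $(\cU_\epsilon-\cU_0)/\epsilon$ are bounded in $\mathcal X$, and any weak limit satisfies the hypothesis of Lemma \ref{symbol}.

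Multiply \eqref{four} by a smooth cutoff that equals $1$ near $\xi_0$ and has small support. We obtain
\[
K*F=c_0\exp(i\xi_0t),\qquad c_0\ne0,
\]
where $F$ is bounded and $K$ is a Schwartz function with $\widehat K(\xi_0)=0$. Multiply by $\exp(-i\xi_0t)$ and average over $[-n,n]$. The left side tends to $0$ as $n\to\infty$, while the right side equals $c_0$. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{T2}}
By \eqref{D0}, a noncritical shock has $\Delta(0)\ne0$. Since $\Delta(-i\xi)=\overline{\Delta(i\xi)}$, it remains to consider $\xi>0$. Let $Y=(Y_1,Y_2)$ be the real solution of
\begin{equation}\label{Y}
Y'=\diag(1,2){\bf A}Y+{\bf q},\qquad Y(\theta_c)=0,
\end{equation}
and put
\[
{\bf d}=(d_1,d_2)={\bf q}+{\bf A}Y+\frac wvY .
\]
The function ${\bf d}$ is bounded, because $Y$ vanishes at the simple zero of $v$.

\begin{lemma}\label{crit}
We have $\Delta(i\xi)\ne0$ for all $\xi>0$, provided that
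\begin{equation}\label{C}
j_0j_2-S\big(j_2Y_2+j_1Y_1\big)(\theta_s)>\frac{S^2}4\int_{\theta_c}^{\theta_s}\Big(\frac{d_1^2}{a_1}+\frac{d_2^2}{a_2}\Big)d\theta .
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda=i\xi$ with $\xi>0$, and suppose that $\Delta(\lambda)=0$. Put $\omega=S\exp(\lambda L)$, so that $|\omega|=S$, and let $Z=X-\omega Y$. Then $Z_2(\theta_c)=0$. Since $\omega'=-\lambda(w/v)\omega$, equations \eqref{ode} and \eqref{Y} give
\[
Z'=\diag(\lambda+1,\lambda+2){\bf A}Z+\lambda\omega\,{\bf d}.
\]
The nonlocal term now carries the factor $\lambda$. Therefore $H=\operatorname{Im}(\bar Z_1Z_2)$ satisfies
\begin{align*}
H'-3a_0H&=-\xi\Big(a_1|Z_2|^2+a_2|Z_1|^2+\operatorname{Re}\big(\bar\omega d_1Z_2-\omega d_2\bar Z_1\big)\Big)\\
&\le\frac{\xi S^2}4\Big(\frac{d_1^2}{a_1}+\frac{d_2^2}{a_2}\Big).
\end{align*}
We have $a_0\le0$ and $H(\theta_c)=0$. So $H(\theta_s)$ is at most $\xi$ times the right side of \eqref{C}. On the other hand,
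\[
Z(\theta_s)=\big(-(1+\lambda)j_2-SY_1,\ j_0-SY_2+(1+\lambda)j_1\big),
\]
so $H(\theta_s)$ equals $\xi$ times the left side of \eqref{C}. This contradicts \eqref{C}.
\end{proof}

It suffices to verify \eqref{C} in the two cases.

\subsubsection{Slender cones}
Here constants depend only on $\gamma$ and $\kappa$, and $A\approx A'$ means that $A/A'$ lies between two such positive constants. Put
\[
\eps=1-e,\qquad \nu=\eps\cos\theta_s,\qquad \mu=\sqrt\eps\cos\theta_s,\qquad \ell=\log(1/\nu).
\]

{\bf Step 1.} (The background) The normal shock relations give, at $\theta_s$,
\[
\eps=\frac{2(1-m)}{2+(\gamma-1)m},\qquad m>\frac{\gamma-1}{2\gamma},\qquad M_s^2=m\,(1+e^{-2}\cot^2\theta_s).
\]
Also $e>\frac{\gamma-1}{\gamma+1}$. Since $\kappa\eps\le1-M_s^2$, it follows that
\[
1-M_s^2\approx\eps,\qquad \cos^2\theta_s\le C\eps,\qquad \sin\theta_s\approx1,\qquad \mu\le\min(C\eps,\sqrt\nu).
\]
The quantities $\rho$, $h$ and $|{\bf u}|$ are $\approx1$ at $\theta_s$. By monotonicity and Bernoulli's law, $\rho\approx h\approx1$ on $[\theta_c,\theta_s]$.

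The function $u_\perp\sin\theta$ is $\approx\nu$ at $\theta_s$ and increases to $w\sin^2\theta_c$ at $\theta_c$. Hence $\nu\le C\theta_c^2$. From now on we use only that $\nu$ is small.

Since $u_\perp>0$, we have $|v|\le|{\bf u}|\sin\theta$. Thus
\[
1-m\ge R:=1-M_s^2\sin^2\theta\approx\eps+\cos^2\theta .
\]
By \eqref{TM},
\[
-\big(\log(u_\perp\sin\theta)\big)'=\frac{m\cot\theta}{1-m}\le-\frac12(\log R)' .
\]
Integrating from $\theta_s$, we get
\begin{equation}\label{bg}
u_\perp\sin\theta\le C\mu\sqrt R,\qquad |h'|\le\frac{C\mu}{\sqrt R\sin\theta}.
\end{equation}
Moreover,
\[
\int_{\theta_c}^{\theta_s}\frac{d\theta}{\sqrt R\sin\theta}\le C\ell,\qquad \int_{\theta_c}^{\theta_s}\frac{d\theta}R\le\frac C{\sqrt\eps}.
\]
So $h$ varies by at most $C\mu\ell$, which is small. It follows that $|{\bf u}|\approx1$, that $|\alpha'|\le C|h'|$, and that $\kappa\eps\le1-M^2\le C\eps\ell$. Evaluating \eqref{bg} at $\theta_c$ also gives $\theta_c^2\le C\sqrt\nu$. This justifies the description of case (i) in Section \ref{S2}.

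Using $w^2<c^2(1-m)$, we arrive at
\begin{gather*}
|a_0|\le\frac{C\sin\theta}{\sqrt R},\qquad \frac1{C\sin\theta}\le a_1\le\frac C{R\sin\theta},\qquad \frac{\eps\sin\theta}C\le a_2\le\frac{C\eps\ell\sin\theta}R,\\
|q_1|\le\frac{C\mu}{\sqrt R\sin\theta},\qquad |q_2|\le\frac{C\mu\sin\theta}{\sqrt R}.
\end{gather*}

{\bf Step 2.} (The function $Y$) Let $P=|Y_1|+|Y_2|/(\sqrt{\eps\ell}\sin\theta)$. Since $a_0\le0$, equation \eqref{Y} gives
\[
P'\le\frac{C\sqrt{\eps\ell}}R\,P+\frac{C\cos\theta_s}{\sqrt R\sin\theta}.
\]
Let $\mathcal E$ denote any positive quantity bounded by $C\exp(C\sqrt\ell)$. It absorbs powers of $\ell$. Gronwall's inequality yields
\[
|Y_1|\le\mathcal E\cos\theta_s,\qquad |Y_2|\le\mathcal E\mu\sin\theta .
\]
Since $\cos\theta_s\le C\sqrt\eps$ and $\mu\le C\eps\le CR$, we obtain
\[
|q_1|+|a_0Y_1|+|a_1Y_2|\le\frac{\mathcal E}{\sin\theta},\qquad
|q_2|+|a_2Y_1|+|a_0Y_2|\le\mathcal E\sqrt\eps\sin\theta .
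\]
The same bounds hold for $Y_1'$ and $Y_2'$, respectively.

We have $v'\le-w$, and $w$ decreases in $\theta$. So $w/|v|\le1/(\theta-\theta_c)$. Hence $(w/v)Y_i$ is bounded by the mean of $|Y_i'|$ over $(\theta_c,\theta)$. Using $\log(1/\theta_c)\le C\ell$, we conclude that
\[
|d_1|\le\frac{\mathcal E}{\sin\theta},\qquad |d_2|\le\mathcal E\sqrt\eps\sin\theta,\qquad
\int_{\theta_c}^{\theta_s}\Big(\frac{d_1^2}{a_1}+\frac{d_2^2}{a_2}\Big)d\theta\le\mathcal E .
\]

{\bf Step 3.} (Conclusion) We have $S\approx\eps\nu$, $j_0\approx\nu$, $j_2\approx\eps$ and $|j_1|\le C\nu$. Thus $j_0j_2\approx\eps\nu$, while the other terms in \eqref{C} are bounded by
\[
\mathcal E\,(\eps^2\nu\mu+\eps\nu^2+\eps^2\nu^2)\le\mathcal E\sqrt\nu\cdot\eps\nu .
\]
Since $\mathcal E\sqrt\nu\to0$ as $\nu\to0$, inequality \eqref{C} holds for small $\nu$. This proves (i).

\subsubsection{Hypersonic flow}
Put $\beta=e\tan\theta_s=\sqrt{e\chi}$ and $n=\theta-\theta_c$. We write $A\sim A'$ if $A/A'\to1$ as $e\to0$, uniformly in $\theta$ and in $\chi\in[1+\kappa,3]$.

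The definition of $e$ shows that $\gamma-1$ and $p_\infty$ are $O(e)$. At the shock, $|v|=\beta w$. Since $v'\le-w$, the layer has thickness at most $\beta$. So \eqref{state} and \eqref{TM} give, on $[\theta_c,\theta_s]$,
\[
\sin\theta\sim1,\quad \rho\sim\frac1e,\quad c^2\sim e,\quad w\sim u_\perp\sim\frac e\beta,\quad M^2\sim\frac1\chi,\quad m=O(e),
\]
and hence $v\sim-2wn$ and $\theta_s-\theta_c\sim\beta/2$.

Next, $1/\alpha=(\gamma-1)M^2\to0$ and $\alpha'=2B_0h'/|{\bf u}|^4$. Therefore $S\alpha\sim\chi/\beta$ and $S\alpha'\sim-4n/w$. The coefficients satisfy
\[
a_0=O(n),\quad a_1\sim e,\quad a_2\sim\frac{\chi-1}{e\chi},\quad Sq_1\sim-4n,\quad Sq_2\sim\frac{8n^2}e,
\]
and the shock constants satisfy
\[
j_0\sim\frac1\beta,\qquad j_1\sim\frac{1-\chi}\beta,\qquad j_2\sim e(1+\chi).
\]
Since $a_1a_2=O(1)$ and $n\le\beta$, integration of \eqref{Y} gives
\[
SY_1\sim-2n^2,\qquad SY_2=O(n^3/e),\qquad Sd_1\sim-3n,\qquad Sd_2=O(n^2/e).
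\]

The left side of \eqref{C} is therefore
\[
\beta\Big(\frac{1+\chi}\chi+\frac{1-\chi}2+o(1)\Big),
\]
and the right side is $\beta\big(\frac3{32}\chi+o(1)\big)$. Their difference equals
\[
\frac\beta\chi\Big(1+\frac32\chi-\frac{19}{32}\chi^2+o(1)\Big).
\]
The quadratic polynomial is concave, and it is positive at $\chi=1$ and at $\chi=3$. So \eqref{C} holds for small $e$.

Finally, take $\lambda=0$ in \eqref{ode}. The same bounds give $X_1=O(e)$ and $X_2=j_0+j_1+O(\beta)$. Hence $\Delta(0)=(2-\chi+o(1))/\beta$, and \eqref{D0} yields $d\theta_c/d\theta_s=1-\chi/2+o(1)$. This proves (ii), and completes the proof of Theorem \ref{T2}. \qed

\end{document}
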